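\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[small]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\area}{area}

\title{Packing anchored rectangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a finite set $S\subset[0,1]^2$ contains the origin.
Dumitrescu and T\'oth proved that two simple algorithms find
interior-disjoint axis-aligned rectangles in the square, with lower left
corners at the points of $S$, of total area at least $0.09121$.
We give a short, self-contained proof of their theorem, with the constant
$1/4$. It consists of an averaging argument and a telescoping sum.
\end{abstract}

\section{Introduction}

The following problem was posed by Allen Freedman~\cite[p.~345]{Tu69} in
1969 and later popularized by Winkler~\cite{Wi07}. Alice marks a finite set
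$S$ of points in the square $U=[0,1]^2$, and she must mark the origin. Bob
answers with one axis-aligned rectangle in $U$ for each $s\in S$, possibly
degenerate, that is \emph{anchored} at $s$: its lower left corner is $s$.
His rectangles must have disjoint interiors that avoid $S$. Freedman asked
whether Bob can always cover half of the square. Evenly spaced points on the
diagonal $y=x$ show that no larger fraction can be guaranteed.

The first positive constant was obtained by Dumitrescu and
T\'oth~\cite{DT15}. Their main theorem states that each of two algorithms,
{\sc TilePacking} and {\sc GreedyPacking}, covers an area of at least
$0.09121$ on every input. Here we give a short proof that both cover at
least $1/4$.

\paragraph{Outline.}
{\sc TilePacking} cuts $U$ into staircase-shaped tiles and takes a largest
rectangle from each (Section~\ref{sec:packing}). Let $\rho$ be the area it
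covers. We attach two numbers, $V(t)$ and $H(t)$, to every tile $t$ and show
that
\[
2(1-\rho)\ \le\ \sum_t \bigl(V(t)+H(t)\bigr)\ \le\ 1+2\rho .
\]
For the left inequality, we compare the largest rectangle in a tile with an
average one (Section~\ref{ssec:one}). For the right inequality, we walk up a
vertical line and record how the anchor of the current tile moves left and
right (Section~\ref{ssec:all}). No general position assumption is needed.

\paragraph{Related work.}
The analysis in~\cite{DT15} charges poorly covered tiles to trapezoids,
handles overlaps among the trapezoids by a second charging scheme, and ends
with a numerical optimization. Hoeksma and Maat~\cite{HM21} refined it to
obtain $0.1039$. Damerius, Kaaser, Kling, and Schneider~\cite{DKKS21} showed
that {\sc TilePacking} always covers $0.39$, the best bound we know of, and
that it sometimes covers less than $0.433$.

The closest earlier argument, and the simplest we know, is the proof of the
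preliminary bound $1/4$ in~\cite[Section~4]{DKKS21}. It assigns to each tile
a \emph{crown}, which is a union of rectangles tilted by $45^\circ$. After a
reduction to general position, the crowns are shown to be pairwise disjoint
and to lie in a pentagon of area $3/2$. The area of a crown is then bounded
from below by gradually deforming its tile into an extremal one.

We owe to that proof the plan of estimating a single sum over all tiles from
both sides. Moreover, $V$ and $H$ come from expanding its formula for the
area of a crown; the remark in Section~\ref{ssec:all} gives the exact
relation. Our contribution is the proofs of the two estimates, which need no
charging regions, no disjointness argument, and no deformation of tiles.

\section{Constructing the packing}\label{sec:packing}

The algorithms and the lemma in this section are from~\cite{DT15}.
Write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and say that $p$
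\emph{dominates} $s$ if $x(p)\ge x(s)$ and $y(p)\ge y(s)$. List the points
of $S$ as $s_1,\dots,s_n$ by nonincreasing value of $x+y$, resolving ties in
any way.

Every point $p\in[0,1)^2$ dominates the origin, so there is a first point
$s_i$ on the list that $p$ dominates. We put $p$ in the \emph{tile} $t_i$,
and call $s_i$ the \emph{anchor} of $t_i$. The tiles partition $[0,1)^2$.
Points of $S$ on the top or right side of $U$ have empty tiles; they receive
degenerate rectangles and we disregard them. Any other tile $t$ is a
half-open rectangle from which finitely many closed upper right quadrants
have been removed. Hence it is a staircase: in \emph{local coordinates},
whose origin is the anchor,
\[
t=M_0\cup\dots\cup M_k,\qquad M_j=[0,x_j)\times[0,y_j),
\]
where $k\ge0$, $\;0<x_0<\dots<x_k$, and $y_0>\dots>y_k>0$.

\begin{quote}
{\sc TilePacking.} In each tile $t$, take a rectangle $r(t)$ of largest
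area among $M_0,\dots,M_k$.

{\sc GreedyPacking.} Go through the list in order, and give each point a
largest rectangle in $U$ that is anchored at it and is interior-disjoint
from the rectangles already chosen.
\end{quote}

A point of $S$ in the interior of $r(t_i)$ would precede $s_i$, and so could
not belong to $t_i$. Thus the rectangles $r(t)$, with their boundaries
added, are a legal answer for Bob.

\begin{lemma}\label{lem:greedy}
{\sc GreedyPacking} covers at least as much area as {\sc TilePacking}.
\end{lemma}
\begin{proof}
For $j<i$, a rectangle anchored at $s_j$ consists of points that dominate
$s_j$, so it misses $t_i$. Hence $r(t_i)$ is still available when
{\sc GreedyPacking} reaches $s_i$.
\end{proof}

\section{Analysis of {\sc TilePacking}}\label{sec:analysis}

Fix $S$ and its ordering, and let $\rho=\sum_t\area(r(t))$.

\subsection{Properties of a single tile}\label{ssec:one}

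Consider a tile $t$ in local coordinates. With each reflex vertex
$(x_{j-1},y_j)$, $1\le j\le k$, we associate a \emph{column}, a \emph{row},
and a ratio:
\[
C_j=[x_{j-1},x_j)\times[0,y_j),\qquad
R_j=[0,x_{j-1})\times[y_j,y_{j-1}),\qquad
\lambda_j=\frac{x_{j-1}}{y_j}.
\]
Note that $\lambda_1<\dots<\lambda_k$. For each $m=0,\dots,k$, the tile is
partitioned into $M_m$, the rows above it, and the columns to its right
(Fig.~\ref{fig:tile}(a)):
\begin{equation}\label{eq:split}
t=R_1\cup\dots\cup R_m\ \cup\ M_m\ \cup\ C_{m+1}\cup\dots\cup C_k .
\end{equation}
Define
\[
V(t)=\sum_{j=1}^k\lambda_j\area(C_j),\qquad
H(t)=\sum_{j=1}^k\frac{\area(R_j)}{\lambda_j}.
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}
\fill[gray!25] (0,0) rectangle (2.4,1.7);
\draw[thick] (0,0)--(0,3.4)--(0.8,3.4)--(0.8,2.5)--(1.5,2.5)--(1.5,1.7)
  --(2.4,1.7)--(2.4,1)--(3.6,1)--(3.6,0.5)--(4.8,0.5)--(4.8,0)--cycle;
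\draw (0,2.5)--(0.8,2.5) (0,1.7)--(1.5,1.7) (2.4,0)--(2.4,1)
  (3.6,0)--(3.6,0.5);
\node at (0.4,2.95) {$R_1$}; \node at (0.75,2.1) {$R_2$};
\node at (1.2,0.85) {$M_2$};
\node at (3,0.5) {$C_3$}; \node at (4.2,0.25) {$C_4$};
\fill (0,0) circle (2pt);
\node at (2.4,-0.7) {(a)};
\end{scope}
\begin{scope}[xshift=8cm]
\fill[gray!25] (0,0) rectangle (0.8,3.4);
\draw[thick] (0,0)--(0,3.4)--(0.8,3.4)--(0.8,2.5)--(1.5,2.5)--(1.5,1.7)
  --(2.4,1.7)--(2.4,1)--(3.6,1)--(3.6,0.5)--(4.8,0.5)--(4.8,0)--cycle;
\draw[gray] (0.8,0)--(0.8,2.5) (1.5,0)--(1.5,1.7) (2.4,0)--(2.4,1)
  (3.6,0)--(3.6,0.5);
\draw (-1.2,3.4)--(0,3.4);
\draw[dashed] (-2,2)--(0.4,-0.4);
\draw[very thick,->] (0.4,0)--(0.4,3.4) node[above] {$q$};
\draw[very thick,->] (3.2,0)--(3.2,1) node[above] {$q$};
\fill (0,0) circle (2pt) node[below left] {$s$};
\fill (-1.2,3.4) circle (2pt) node[above] {$s'$};
\fill (2.4,1) circle (2pt) node[above right] {$s'$};
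\node at (2.4,-0.7) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The partition~\eqref{eq:split} for $k=4$ and $m=2$.
(b) When we leave a tile through the top of a column, the anchor moves to
the right. When we leave through the top of $M_0$ (shaded), it may move to
the left, but not past the dashed line of slope $-1$.}
\label{fig:tile}
\end{figure}

\begin{lemma}\label{lem:one}
Every tile $t$ satisfies
$\;2\bigl(\area(t)-\area(r(t))\bigr)\le V(t)+H(t)$.
\end{lemma}
\begin{proof}
Given $z\in[0,2]$, let $m$ be the number of indices $j$ with
$\lambda_j\le z$. Since $\area(r(t))\ge\area(M_m)$, the
partition~\eqref{eq:split} gives
\[
\area(t)-\area(r(t))\ \le\
\sum_{j:\,\lambda_j>z}\area(C_j)+\sum_{j:\,\lambda_j\le z}\area(R_j).
\]
Integrate over $z\in[0,2]$. The coefficient of $\area(C_j)$ becomes
$\min(\lambda_j,2)\le\lambda_j$, and that of $\area(R_j)$ becomes
$\max(2-\lambda_j,0)\le1/\lambda_j$.
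\end{proof}

\subsection{Upper bound on the sum over all tiles}\label{ssec:all}

\begin{lemma}\label{lem:all}
We have $\sum_tV(t)\le\frac12+\rho$ and $\sum_tH(t)\le\frac12+\rho$.
\end{lemma}
\begin{proof}
Reflection in the line $y=x$ preserves $x+y$ and exchanges $V$ with $H$, so
it suffices to treat $V$. Partition each tile into $M_0,C_1,\dots,C_k$, and
define a weight $w$ on $[0,1)^2$ by setting, in every tile,
\[
w=-1\ \text{ on } M_0,\qquad w=\lambda_j\ \text{ on } C_j .
\]

Fix $a\in[0,1)$. The tiles cut the vertical segment $\{a\}\times[0,1)$ into
half-open intervals. Let $I$ be one of them, lying in a tile $t$ with anchor
$s$, and let $q$ be its upper endpoint (Fig.~\ref{fig:tile}(b)). Let $s'$ be
the anchor of the next tile, the one containing $q$; if $q$ is on the top
side of $U$, let $s'=q$. We claim that
\begin{equation}\label{eq:step}
\int_I w\,{\rm d}y\ \le\ x(s')-x(s).
\end{equation}

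Use the local coordinates of $t$, and write $s'=(x',y')$. The right side
of~\eqref{eq:step} is $x'$. The left side is $-y_0$ if $I\subset M_0$, and
$\lambda_jy_j=x_{j-1}$ if $I\subset C_j$. The claim is therefore clear when
$q$ is on the top side of $U$. Otherwise, $q$ dominates $s$ but lies in a
different tile, so $s'$ precedes $s$ on the list. Recall also that $q$
dominates $s'$.
\begin{itemize}
\item If $I\subset M_0$, then $y'\le y_0$. The ordering gives $x'+y'\ge0$,
so $x'\ge-y_0$.
\item If $I\subset C_j$, then $y'\le y_j$. The segment
$[0,x_{j-1})\times\{y_j\}$ lies in $t$, so none of its points dominates
$s'$. Hence $x'\ge x_{j-1}$.
\end{itemize}
This proves~\eqref{eq:step}.

Add~\eqref{eq:step} over the intervals from bottom to top. The right sides
telescope to $a$ minus the $x$-coordinate of the first anchor, so
$\int_0^1w(a,y)\,{\rm d}y\le a$. Integrating over $a$, we obtain
\begin{equation}\label{eq:total}
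\sum_t\bigl(V(t)-\area(M_0(t))\bigr)=\iint_{[0,1)^2}w\ \le\ \frac12 ,
\end{equation}
where $M_0(t)$ is the rectangle $M_0$ of the tile $t$. The lemma follows,
since $\area(M_0(t))\le\area(r(t))$.
\end{proof}

We can now deduce the theorem of Dumitrescu and T\'oth, with $1/4$ in place
of $0.09121$.

\begin{theorem}\label{thm:main}
Let $S\subset[0,1]^2$ be a finite set containing the origin. However ties
are resolved, {\sc TilePacking} and {\sc GreedyPacking} each cover an area
of at least $1/4$.
\end{theorem}
\begin{proof}
The tiles have total area $1$, so Lemmas~\ref{lem:one} and~\ref{lem:all}
give $2(1-\rho)\le1+2\rho$, that is, $\rho\ge1/4$.
Lemma~\ref{lem:greedy} transfers the bound to {\sc GreedyPacking}.
\end{proof}

\paragraph{Remark.}
In our notation, the crown assigned to a tile $t$ in~\cite{DKKS21} has area
\begin{align*}
c(t)&=\frac12\sum_{j=1}^k(x_{j-1}+y_j)(x_j-x_{j-1}+y_{j-1}-y_j)\\
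&=\area(t)+\frac{V(t)-\area(M_0)}2+\frac{H(t)-\area(M_k)}2 .
\end{align*}
Thus~\eqref{eq:total} and its mirror image yield $\sum_tc(t)\le3/2$, and
Lemma~\ref{lem:one} yields $c(t)\ge2\bigl(\area(t)-\area(r(t))\bigr)$.
These are the two estimates behind the bound $1/4$ in that paper.

\section{Conclusion}

The constant guarantee for Bob comes from a one-dimensional fact. As we move
up a vertical line, each column we cross pushes the anchor to the right,
while the anchor can move back to the left only as far as we travel inside
the rectangles $M_0$. Those rectangles have total area at most $\rho$. The
argument as given does not reach the constant $0.39$ of~\cite{DKKS21}, which
rests on a finer estimate for a single tile. By the upper bound in the same
paper, a positive answer to Freedman's question would require a strategy
other than {\sc TilePacking}.

\end{document}
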